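\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BB}{\mathcal B}

\begin{document}

\title{Skein-theoretical counterexamples to the wrapping conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoste and Przytycki conjectured that the degree $d$ of the Kauffman bracket of a link in a solid torus equals its wrapping number $w$. We show that $d$ and $w$ satisfy no relation other than the obvious ones, $d\le w$ and $d\equiv w \pmod 2$. When $d\geq 1$, every such pair is realized by a knot. As an application, we obtain twist families of knots, of arbitrarily large wrapping number, along which the Jones polynomial is constant.
\end{abstract}

\maketitle

\section*{Introduction}

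In 1995, while studying the skein modules of Whitehead manifolds, J.~Hoste and J.~Przytycki \cite{HP} conjectured that the Kauffman bracket knows how often a link wraps around a solid torus. The bracket of such a link $L$ is a polynomial in the core curve $z$. Its degree $d(L)$ is at most the \emph{wrapping number} $w(L)$, the least number of points in which $L$ meets a meridian disc. The \emph{wrapping conjecture} says that
\begin{equation}\label{conj}
d(L)=w(L).
\end{equation}
They proved this for links having a diagram which satisfies an adequacy condition. The conjecture has a weaker, categorified version, for annular Khovanov homology. Further evidence for both versions was given by Martin \cite{Mar}, and the categorified one was proved for alternating links, among others, by Daniels and Zhang \cite{DZ}.

There is another way to read (\ref{conj}). Masbaum's derivation \cite{Mas} of Habiro's twisting formulas rests on an annihilation property of certain polynomials $R_n(z)$. A circle colored by $R_n$ kills an even cable of fewer than $2n$ strands, and on $2n$ strands it acts as a multiple of the Jones-Wenzl idempotent. It therefore reduces a $2n$-strand tangle to one scalar, which is found by expanding the crossings and discarding all turn-backs. In \cite{Mas} the tangle is a twist, and the scalar gives a coefficient of Habiro's element $\omega$. The wrapping conjecture asserts that this scalar can vanish only when the cable can be made thinner by an isotopy.

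Here we compute the same scalar for other tangles, and we find that the conjecture fails as badly as it can. All pairs $(d,w)$ allowed by the inequality and by parity occur for links, and all those with $d\ge1$ occur for knots. In particular, no function of $d$ bounds $w$, even for knots.

The statements are in Section~1. In Section~2 we treat links, by a short computation in the basis $R_n$. These examples contain a closed component which we cannot remove, so for knots a different source of cancellation is needed. Section~3 finds it in the Burau representation. In Section~4 we prove that the resulting knots have the expected wrapping numbers, and we work out a small example by hand. Section~5 draws a consequence for the Jones polynomial.

Two ingredients are due to others. The bracket identity in Section~2 is a special case of the one which Eliahou, Kauffman and Thistlethwaite \cite{EKT} used to construct links with trivial Jones polynomial. The cancellation in Section~3 is the one behind the unfaithfulness of the Burau representation, found by Moody \cite{Mo}, Long and Paton \cite{LP}, and Bigelow \cite{Bi}. As these are not recent, isolated counterexamples to (\ref{conj}) may have been noticed already. Indeed we recall, but have not been able to confirm, an announcement of a knot with $w=4$ and $d\le2$. We claim no priority for an example of that size. To our knowledge, Theorems~\ref{links} and~\ref{knots} are new.

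\section{The degree and the wrapping number}

Our notation follows \cite{Mas}. We put
$$a=A^2,\qquad \delta=-a-a^{-1},\qquad \lambda_i=-a^{i+1}-a^{-i-1}.$$
Links are banded, diagrams have the blackboard framing, and a trivial circle has bracket $\delta=\lambda_0$. The skein module of $V=S^1\times D^2$ is $\BB=\BZ[A^{\pm1}][z]$. A link $L\subset V$ has a class $[L]\in\BB$, whose degree in $z$ is $d(L)$. A change of framing multiplies $[L]$ by a unit, and so does not affect $d(L)$.

An \emph{$n$-tangle} is a tangle in $Y=D^2\times[0,1]$ with $n$ endpoints on the bottom and $n$ on the top. Closed components are allowed. A string joining the bottom to the top is called \emph{vertical}. We write $ST$ for $S$ placed above $T$, $S\otimes T$ for $S$ placed beside $T$, $1_n$ for the trivial $n$-tangle, and $\widehat T\subset V$ for the closure of $T$. We use the same letter for a tangle and for its class in the Temperley-Lieb algebra.

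Let $I_k$ be the span of the crossingless diagrams with at most $k$ vertical strings. It is a two-sided ideal. The closure of such a diagram has at most $k$ essential circles, so
\begin{equation}\label{ideal}
T\in I_k\ \Longrightarrow\ d(\widehat T)\le k .
\end{equation}
Every link $L$ is the closure of a $w(L)$-tangle. Hence $d(L)\le w(L)$, and all exponents of $z$ in $[L]$ have the parity of $w(L)$.

Let $f_n$ be the Jones-Wenzl idempotent, defined over $\mathbb Q(A)$. It is killed by every diagram with a turn-back. So for an $n$-tangle $T$ we have
$$Tf_n=\tau(T)f_n,$$
where $\tau(T)$ is the coefficient of $1_n$ in $T$. Thus $\tau(T)=0$ if and only if $T\in I_{n-2}$, and $\tau(T)$ is the coefficient of $z^n$ in $[\widehat T]$.

Encircling $f_i$ with $p(z)\in\BB$ multiplies it by $p(\lambda_i)$. This is the origin of the annihilation property of the polynomials
$$R_n=\prod_{i=0}^{n-1}(z-\lambda_{2i}).$$
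If $T$ is a $2n$-tangle, then placing $R_n$ on the axis of $\widehat T\subset V\subset S^3$ gives $\tau(T)$ times a nonzero constant \cite[Section~1]{Mas}. A counterexample to (\ref{conj}) is therefore an $n$-tangle with $\tau(T)=0$ whose closure has wrapping number $n$.

\begin{thm}\label{links}
Let $0\le d\le w$ and $d\equiv w\pmod 2$. There is a link $L\subset V$ of wrapping number $w$ such that $[L]$ is a unit multiple of $\delta^{w-d}z^d$. In particular, $d(L)=d$.
\end{thm}

\begin{thm}\label{knots}
Let $1\le d\le w$ and $d\equiv w\pmod 2$. There is a knot $K\subset V$ of wrapping number $w$ and winding number $d$ such that $d(K)=d$.
\end{thm}

The degree in Theorem~\ref{knots} is the smallest one compatible with the winding number, by the following standard observation.

\begin{lem}\label{winding}
If a knot $K\subset V$ has winding number $m\geq1$, then $d(K)\ge m$.
\end{lem}

\begin{proof}
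At $A=-1$, the class $[K]$ is insensitive to crossing changes and to the framing. It therefore agrees with the class of the closed braid $\sigma_1\cdots\sigma_{m-1}$, in which $z^m$ has a unit coefficient.
\end{proof}

\begin{rem}
The only pairs which these theorems leave undecided for knots are $(0,w)$ with $w>0$. We do not know whether they occur. We also make no claim about the categorified conjecture.
\end{rem}

\section{Links, using the basis $R_n$}

In this section all tangles have two strands. Let $E$ be the turn-back diagram, so that $E^2=\delta E$ and $f_2=1-E/\delta$. Let $\sigma=A+A^{-1}E$ be the crossing, and put $\phi=a^2-1+a^{-2}$. One checks that
\begin{equation}\label{cube}
\lambda_2=\delta\phi=-a^3-a^{-3},\qquad
\sigma^{\pm3}=A^{\pm3}(1+a^{\mp3}\phi E).
\end{equation}
Encircling two strands with $z$ multiplies $E$ by $\lambda_0$ and $f_2$ by $\lambda_2$. Hence encircling them with $R_1$ and with $R_2$ gives, respectively,
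\begin{equation}\label{R}
(\lambda_2-\lambda_0)f_2=(\phi-1)(\delta-E)\qquad\text{and}\qquad 0 .
\end{equation}

Habiro's $\omega$ is a formal combination of circles which imitates a twist. We now exhibit an honest knot which imitates a different tangle replacement.

Let $C\subset V$ be the closure of $\sigma^3$. Let $X_0$ be the tangle obtained from $\sigma^{-3}$ by encircling its two strands with an untwisted solid torus containing $C$. Write $T^\circ$ for the diagram $T$ turned through a right angle in the plane. This operation exchanges $1$ and $E$.

\begin{lem}\label{X0}
In the Temperley-Lieb algebra, $X_0^\circ=-A^9\delta\,\sigma^3$.
\end{lem}

\begin{proof}
By (\ref{cube}), we have
$$A^{-3}[C]=z^2+a^{-3}\delta\phi
=R_2+\delta(\phi+1)R_1+\delta^2+a^{-3}\delta\phi .$$
By (\ref{R}), encircling two strands with this element gives
$$\delta(\phi^2-1)(\delta-E)+\delta^2+a^{-3}\delta\phi
=\delta\bigl(-a^3\phi+(1-\phi^2)E\bigr).$$
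To obtain $X_0$, multiply by $A^3\sigma^{-3}=1+a^3\phi E$. Since $1+a^3\delta\phi=-a^6$, the coefficient of $E$ in the product is
$$\delta\bigl(-a^6(1-\phi^2)-a^6\phi^2\bigr)=-a^6\delta .$$
Thus $X_0=-a^6\delta\,(a^{-3}\phi+E)$. Exchanging $1$ and $E$ and using (\ref{cube}) again proves the lemma.
\end{proof}

Now define the tangle $X=(\sigma^{-3}X_0^\circ)^\circ$. By the lemma,
\begin{equation}\label{X}
X=-A^9\delta\,E,\qquad\text{and so}\qquad [\widehat X]=-A^9\delta^2 .
\end{equation}

\begin{lem}\label{wX}
The link $\widehat X$ has wrapping number $2$.
\end{lem}

\begin{proof}
The tangle $X$ consists of $C$, an arc joining the two bottom points, and an arc joining the two top points. If we close either arc by a path outside the interior of $Y$, its linking number with $C$ is $\pm2$. This is because $C$ goes twice around both strands of $X_0$, and the crossings added afterwards lie outside a ball containing $C$.

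In $\widehat X$ the two arcs form a single component $C'$. Pass to the universal cover of $V$. A lift of $C$ lies in one copy of $Y$, and the two arcs in this copy belong to different lifts of $C'$. So it has nonzero linking number with two lifts of $C'$.

If $\widehat X$ missed a meridian disc, it would lie in a ball. The lifts of this ball are disjoint, and each contains exactly one lift of $C$ and one lift of $C'$. A lift of $C$ could then link at most one lift of $C'$. Hence $w(\widehat X)>0$. As $w(\widehat X)$ is even and at most $2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{links}]
Put $r=(w-d)/2$, and let $L$ be the closure of $X^{\otimes r}\otimes 1_d$. By (\ref{X}), we have $[L]=(-A^9\delta^2)^rz^d$. A meridian disc meets each of the $r$ copies of $\widehat X$ at least twice, by Lemma~\ref{wX}, and each of the $d$ cores at least once. So $w(L)=2r+d=w$.
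\end{proof}

\section{Turn-backs and the Burau representation}

We now look for tangles with $\tau=0$ and no closed component. For $1\le i\le n+1$, let $U_i$ be the crossingless diagram with $n$ bottom points and $n+2$ top points which has one minimum, joining the top points $i$ and $i+1$. Let $U_i^*$ be its reflection in a horizontal line. We shall compute $\tau$ for the $n$-tangles
$$U_j^*\,\beta\, U_i,\qquad \beta\in B_{n+2}.$$

Let $W$ be the free $\BZ[A^{\pm1}]$-module with basis $v_1,\dots,v_{n+1}$. Define linear forms $g_j$ on $W$ by
$$g_j(v_j)=\delta,\qquad g_j(v_{j\pm1})=1,\qquad g_j(v_i)=0\ \text{ for } |i-j|\ge2,$$
and mutually inverse operators $s_j^{\pm1}$ by
\begin{equation}\label{s}
s_j^{\pm1}v=v+a^{\mp1}g_j(v)\,v_j .
\end{equation}
Put $t=A^{-4}$ and $u_i=a^iv_i$. Then $s_j$ acts by
$$u_{j-1}\mapsto u_{j-1}+tu_j,\qquad u_j\mapsto-tu_j,\qquad u_{j+1}\mapsto u_{j+1}+u_j,$$
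and fixes the other $u_i$. So $\sigma_j\mapsto s_j$ is the reduced Burau representation, which we denote by $\psi$. Its occurrence in the Temperley-Lieb algebra goes back to Jones \cite{Jo}.

\begin{prop}\label{burau}
If $\beta\in B_{n+2}$ has exponent sum $e$, then
$$\tau(U_j^*\beta U_i)=A^{e}\,g_j\bigl(\psi(\beta)v_i\bigr).$$
\end{prop}

\begin{proof}
The diagram $U_j^*U_i$ equals $\delta\,1_n$ if $i=j$, and $1_n$ if $|i-j|=1$. In all other cases it has a turn-back. Therefore
\begin{equation}\label{cap}
U_j^*U_if_n=g_j(v_i)f_n .
\end{equation}
Since $A^{-1}\sigma_j=1+a^{-1}U_jU_j^*$, it follows that the linear map $v_i\mapsto U_if_n$ intertwines $s_j$ with $A^{-1}\sigma_j$. It thus sends $\psi(\beta)v_i$ to $A^{-e}\beta U_if_n$. Now apply $U_j^*$ and use (\ref{cap}) once more.
\end{proof}

Take $n=3$. Let $\Sigma$ be the double cover of a disc branched over five points on a line. It has genus two and one boundary component. The segment joining the points $i$ and $i+1$ lifts to a nonseparating simple closed curve $c_i\subset\Sigma$. The group $B_5$ acts on isotopy classes of curves in $\Sigma$, by pushing arcs upward through a braid and lifting. We write $\iota$ for the geometric intersection number.

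\begin{prop}\label{kappa}
There is a pure braid $\kappa\in B_5$ such that
$$\tau(U_3^*\kappa U_1)=0\qquad\text{and}\qquad \iota(\kappa c_1,c_3)>0 .$$
\end{prop}

\begin{proof}
Bigelow \cite{Bi} proved that the kernel $N$ of $\psi$ on $B_5$ is nontrivial. It is torsion-free, and it meets the center trivially because the full twist acts by $t^5$. So $N$ maps onto an infinite normal subgroup of $B_5$ modulo its center. Such a subgroup contains a pseudo-Anosov element \cite{Lo,Iv}; let $\kappa_0\in N$ represent one.

The lift of $\kappa_0$ to $\Sigma$ is again pseudo-Anosov. Hence $\iota(\kappa_0^mc_1,c_3)$ tends to infinity with $m$ \cite[Chapter~14]{FM}. Let $\kappa$ be a pure power of $\kappa_0$ for which this number is positive. Since $\psi(\kappa)v_1=v_1$ and $g_3(v_1)=0$, Proposition~\ref{burau} gives $\tau(U_3^*\kappa U_1)=0$.
\end{proof}

Fix such a braid $\kappa$, and put
$$G=U_3^*\kappa U_1 .$$
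This $3$-tangle lies in $I_1$. As $\kappa$ is pure, $G$ has exactly three strings. One joins the first two bottom points, one joins the first two top points, and the third is vertical.

For $k\ge1$, let $G_k$ be the $(k+2)$-tangle obtained from $G$ by replacing the vertical string with $k$ parallel copies. For odd $k$, define $k$-tangles $T_k$ by
\begin{equation}\label{T}
T_1=1_1,\qquad T_{k+2}=G_k\,(1_2\otimes T_k).
\end{equation}

\begin{prop}\label{Tk}
The tangle $T_k$ lies in $I_1$. It has no closed component and exactly one vertical string.
\end{prop}

\begin{proof}
We argue by induction. The strings of $T_{k+2}$ are those of $T_k$, prolonged along the cable, together with one new arc returning to the bottom and one returning to the top. This gives the second assertion.

For the first, write $T_k$ as a linear combination of products $uv$ of crossingless diagrams, where $v$ goes from $k$ points to one point and $u$ from one point to $k$ points. The minima of $u$ can be slid along the cable in $G_k$ to its upper end. Hence
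$$G_k(1_2\otimes u)(1_2\otimes v)=(1_2\otimes u)\,G\,(1_2\otimes v).$$
The right hand side lies in $I_1$ because $G$ does.
\end{proof}

\section{The wrapping number of the knots}

It remains to see that the reduction from $k$ strands to one, which Proposition~\ref{Tk} performs in the skein module, cannot be performed by an isotopy.

A \emph{level disc} is a properly embedded disc in $Y$ whose boundary is a circle $\partial D^2\times\{h\}$ with $0<h<1$. We call an $n$-tangle \emph{tight} if every level disc transverse to it meets it in at least $n$ points. Since a level disc meets every vertical string, braids are tight, and $1_j\otimes T$ is tight whenever $T$ is.

The next lemma is an innermost disc argument of the usual kind.

\begin{lem}\label{stack}
The closure of a product of tight $n$-tangles has wrapping number $n$.
\end{lem}

\begin{proof}
Call the closure $L$. Let $D$ be the union of the meridian discs $D_i$ which cut $V$ into blocks containing the factors. The \emph{weight} $|S|$ of a surface $S$ is its number of intersection points with $L$, so $|D_i|=n$.

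Consider meridian discs $\Delta$ of weight $w(L)$ which are in general position with respect to $D$ and $L$, and whose boundary is parallel to, and disjoint from, $\partial D$. Choose one for which $\Delta\cap D$ has the fewest circles. We claim that $\Delta\cap D$ is empty.

Suppose not. Each circle $\gamma\subset \Delta\cap D$ bounds discs $\Delta_\gamma\subset\Delta$ and $D_\gamma\subset D$. Let $\mu$ be the smallest weight of any of these discs.

First, some $D_\gamma$ has weight $\mu$. For suppose that $|\Delta_\gamma|=\mu$. Passing to a subdisc, we may assume that $\gamma$ is innermost in $\Delta$, so that $\Delta_\gamma$ lies in one block. If $\gamma\subset D_i$, then $(D_i\setminus D_\gamma)\cup\Delta_\gamma$, pushed slightly into that block, is a level disc of weight $n-|D_\gamma|+\mu$. Tightness gives $|D_\gamma|\le\mu$, and hence $|D_\gamma|=\mu$.

Now choose $\gamma$ with $|D_\gamma|=\mu$. Passing to a subdisc again, we may assume that $\gamma$ is innermost in $D$. Replace $\Delta_\gamma$ by $D_\gamma$ and push it off $D$. The result is an embedded meridian disc of weight at most $|\Delta|$ which meets $D$ in fewer circles. This contradiction proves the claim.

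So $\Delta$ is a level disc in one of the blocks, and $w(L)=|\Delta|\ge n$.
\end{proof}

\begin{lem}\label{Gtight}
The tangle $G$ is tight.
\end{lem}

\begin{proof}
A level disc meets $G$ in an odd number of points. Suppose that one meets it in a single point. Let $M$ be the double cover of $Y$ branched along $G$, and let $F\subset\partial M$ be the preimage of the bottom of $Y$. Then $F$ is a torus with one hole. Our level disc lifts to a disc whose boundary is parallel to $\partial F$. Thus $\pi_1F\to\pi_1M$ is not injective. We shall show, on the contrary, that it is.

Identify $\Sigma$ with the preimage of the horizontal disc just below $U_3^*$. Then $M$ is obtained from a collar of $\Sigma$ by attaching a $2$-handle along $x=\kappa c_1$ on the lower side, and a $2$-handle along $y=c_3$ on the upper side.

Seen from below, the part of $M$ under $\Sigma$ is $F\times[0,1]$ with a $1$-handle attached along two discs $E_+,E_-\subset F$. The boundary of its cocore is $x$, and $\Sigma$ cut along $x$ is $F$ with the interiors of $E_\pm$ removed. Therefore
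$$\pi_1M=(\pi_1F*\langle s\rangle)/\langle\!\langle y\rangle\!\rangle ,$$
where $s$ runs over the $1$-handle.

Put $x$ and $y$ in minimal position. They meet in $m>0$ points, by Proposition~\ref{kappa}, and they form no bigon. The curve $x$ cuts $y$ into $m$ arcs, and these have $m$ endpoints on each of $\partial E_+$ and $\partial E_-$. Accordingly, $y$ is represented by a cyclic word
$$s^{\epsilon_1}h_1\cdots s^{\epsilon_m}h_m,\qquad \epsilon_j=\pm1,\quad h_j\in\pi_1F .$$
We claim that this word contains no cyclic subword $s^{\epsilon}h_js^{-\epsilon}$ with $h_j=1$.

Such a subword would come from an arc of $y$ with both ends on the same circle, say $\partial E_+$, which is null-homotopic in $F$ relative to $E_+$. Together with a subarc of $\partial E_+$, this arc would bound a disc $Z\subset F\setminus\operatorname{int}E_+$. As there is no bigon, $Z$ contains $E_-$. Every arc of $y$ with an end on $\partial E_-$ then lies in the annulus $Z\setminus\operatorname{int}E_-$. It cannot have both ends on $\partial E_-$, since that would give a bigon. So its other end is on $\partial E_+$. Counting also the two ends of the original arc, we find at least $m+2$ endpoints on $\partial E_+$. This is impossible, and the claim follows.

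Consequently $y$ is not conjugate into $\pi_1F$. If we choose a basis of the free group $\pi_1F$ and write $y$ as a cyclically reduced word in this basis and $s$, the letter $s$ must occur. Magnus' Freiheitssatz \cite[Chapter~IV]{LS} says that in a one-relator group, a set of generators which omits a letter occurring in the cyclically reduced relator freely generates a free subgroup. So $\pi_1F$ injects into $\pi_1M$.
\end{proof}

\begin{lem}\label{Gk}
The tangles $G_k$ are tight.
\end{lem}

\begin{proof}
One of the $k$ parallel strings, together with the two returning arcs, is a copy of $G$. A level disc meets this copy at least three times, and it meets each of the other $k-1$ parallel strings at least once.
\end{proof}

\begin{lem}\label{close}
Let $T$ be an $n$-tangle with no closed component and with exactly $d\ge1$ vertical strings. There is a braid $b$ such that the closure of $bT$ is a knot of winding number $d$.
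\end{lem}

\begin{proof}
The tangle has $(n-d)/2$ arcs returning to the bottom, and equally many returning to the top. List its strings cyclically as follows: first the vertical strings, oriented upward, and then the returning arcs, oriented arbitrarily, alternately bottom and top, starting with a bottom one. Join the end of each string to the beginning of the next. Each of these joins pairs a top point with a bottom point, so together they define a permutation. Any braid $b$ realizing it will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{knots}]
Put $T=1_{d-1}\otimes T_{w-d+1}$. By Proposition~\ref{Tk}, this $w$-tangle lies in $I_d$, has no closed component, and has exactly $d$ vertical strings. Choose $b$ as in Lemma~\ref{close}, and let $K$ be the closure of $bT$. Then $K$ is a knot of winding number $d$. We have $d(K)\le d$ by (\ref{ideal}), and $d(K)\ge d$ by Lemma~\ref{winding}.

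By (\ref{T}), the tangle $bT$ is a product of a braid and of tangles of the form $1_j\otimes G_k$. These are tight by Lemma~\ref{Gk}. So $w(K)=w$ by Lemma~\ref{stack}.
\end{proof}

\noindent{\bf Example:} The braid $\kappa$ is long, and we have not written it down. But the case $(d,w)=(2,4)$ can be checked by hand, using a braid taken from the six-strand example in \cite{Bi}. Consider the $4$-tangle with ten crossings
$$H=U_3^*\,(\sigma_2^{-1}\sigma_1^3\sigma_2^{-1})(\sigma_4\sigma_5^{-3}\sigma_4)\,U_3 .$$
It has two vertical strings and no closed component. Put $\xi=2a-a^3-a^{-1}+a^{-3}$, and let $\bar\xi$ be its image under $a\mapsto a^{-1}$. From (\ref{s}) we get
\begin{align*}
s_2^{-1}s_1^3s_2^{-1}v_3&=v_3+\xi v_2+(1-a^{-2}+a^{-4})v_1,\\
s_4s_5^{-3}s_4v_3&=v_3+\bar\xi v_4+(1-a^{2}+a^{4})v_5 .
\end{align*}
The first operator fixes $v_4$ and $v_5$. So Proposition~\ref{burau} gives
$$\tau(H)=\delta+\xi+\bar\xi=0 .$$

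To see that $H$ is tight, double its left vertical string. This gives the $5$-tangle
$$H'=U_4^*\,(\sigma_3^{-1}\sigma_2^{-1}\sigma_1^3\sigma_2^{-1}\sigma_3^{-1})(\sigma_5\sigma_6^{-3}\sigma_5)\,U_4 .$$
In the computation above, $\xi$ is now replaced by $a-a^3+a^2\xi$, while $\bar\xi$ is unchanged. Hence
$$\tau(H')=A^{-2}(a^2-1)(\xi-a)\neq0 .$$
If $H$ were not tight, some level disc would meet it in just two points, one on each vertical string. This disc would meet $H'$ in three points. Straightening the disc would factor $H'$ through three strands and force $\tau(H')=0$. Thus $H$ is tight. By (\ref{ideal}) and Lemmas~\ref{winding}, \ref{stack} and~\ref{close}, a suitable closure of $H$ is a knot with $d=2$ and $w=4$.

\section{The Jones polynomial of twist families}

We finish by translating the case $d=1$ into a statement about knots in $S^3$. Let $J(K)$ be the Jones polynomial, normalized to be $1$ on the unknot $O$. Thus $J(K)=\langle K\rangle/\delta$ when $K$ has the zero framing.

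For a knot $P\subset V$, let $P(K)$ be the untwisted satellite with pattern $P$ and companion $K$. For $p\in\BZ$, let $P_p$ be the knot obtained from $P(O)$ by $p$ full twists along a meridian disc of $V$.

\begin{thm}
For every odd $w\ge3$, there is a knot $P\subset V$ of wrapping number $w$ with the following properties.
\begin{enumerate}
\item For every knot $K$, one has $J(P(K))=J(P(O))\,J(K)$.
\item The knots $P_p$ represent infinitely many knot types, and they all have the same Jones polynomial.
\end{enumerate}
\end{thm}

\begin{proof}
Take $P$ from Theorem~\ref{knots} with $d=1$, and frame it so that $P(O)$ has the zero framing. As $[P]$ is odd and of degree one, we have $[P]=cz$ with $c\in\BZ[A^{\pm1}]$. Embedding $V$ in the standard way shows that $c=J(P(O))$.

Now embed $V$ along a knot $K$ with framing $p$. The image of $P$ has bracket $c\langle K\rangle$. It also has framing $p$, because its winding number is one. After correcting both framings by the same factor $(-A^3)^{-p}$, we see that its Jones polynomial is $c\,J(K)$. The case $p=0$ is (1), and the case $K=O$ gives $J(P_p)=c$ for all $p$.

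Finally, Kouno, Motegi and Shibuya \cite{KMS} proved that when the wrapping number is at least two, each knot type occurs only finitely often among the $P_p$.
\end{proof}

\begin{rem}
If a pattern with $d=1<w$ were unknotted in $S^3$, the same argument would give nontrivial knots with Jones polynomial $1$. Our construction gives no control over the knot type of $P(O)$, and we have no reason to think that it is ever trivial.
\end{rem}

\end{document}
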